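\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
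\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\prf}{\noindent\textit{Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}

\title{Affiliation of Enveloping Algebras\\ with Group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\centerline{\textbf{Abstract}}

The elements of the enveloping algebra of a Lie group $G$ act as
unbounded operators on $C^*(G)$. We determine all the groups for which
these operators are, without exception, affiliated with $C^*(G)$.
Their identity components form two explicit classes, modelled on the
Heisenberg group with compact centre and on the $ax+b$ group. For every
other Lie group, some element has no affiliated realization at all,
even on the reduced $C^*$-algebra.\\[2ex]
\textbf{AMS Subject Classification No.:} 46L08, 22D25, 47L60
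\end{quotation}

\section{Introduction}

The regular operators of Baaj and Julg (\cite{bj}), or the affiliated
elements of Woronowicz (\cite{wo}), play the part of unbounded continuous
functions in the theory of $C^*$-algebras. Lie groups provide some of the
first examples. Woronowicz and Napi\'orkowski (\cite{wn}) showed that the
elements of the Lie algebra of a Lie group $G$, viewed as differential
operators, are affiliated with $C^*(G)$. Whether this remains true for all
elements of the enveloping algebra was left open; see the account in
section~3 of \cite{am}.

Two things have been learnt since. The local-global principle of Pierrot
(\cite{pi}) and of Kaad and Lesch (\cite{kl}) shows that a symmetric
element is affiliated if it is essentially self-adjoint in every unitary
representation. By Nelson and Stinespring (\cite{ns}), this covers
symmetric elements that are elliptic or central. In the other direction,
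Pierrot observed that symmetric elements which are not affiliated do
exist (the remark after corollaire~1.27 of \cite{pi}, as reported in
remark~2.4 of \cite{me}). The answer therefore depends on the group.

Here we answer the question for every Lie group (theorem~\ref{main}).
The whole enveloping algebra is affiliated with $C^*(G)$ if and only if
the identity component of $G$ is either an extension of a vector group by
a compact group satisfying a nondegeneracy condition, or a semidirect
product $(\IR\times K)\ltimes\IR^n$ in which $K$ is compact and
$\IR\times K$ acts by similitudes with open orbits away from the origin.
For any other group the failure cannot be repaired by passing to the
reduced $C^*$-algebra, by restricting to elements of the form $a^*a$, or
by enlarging the domains. Section~2 contains one criterion that gives
regularity and one that rules it out, together with two ways of meeting
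the second. In section~3 these are combined with the structure theory of
Lie groups. Section~4 treats the Heisenberg and the affine groups. Our
general references are \cite{la} for regular operators, \cite{dix} for
$C^*$-algebras and \cite{hn} for Lie groups.

What makes a differential operator irregular? In the examples of Hilsum
(\cite{hil}) and Pal (\cite{pa1}), irregularity comes from boundary
conditions that are made to depend discontinuously on a parameter. An
element of the enveloping algebra leaves us no such choice, so the
discontinuity has to be produced by the operator itself. We obtain it from
the fact that $(x+is)^{-1}$ has different limits, as a distribution, when
$s$ tends to zero from the right and from the left. Most of the work lies
in finding this behaviour in the representations of every group outside
the two classes.

\medskip
\noindent\textbf{Notations.} Lie groups are second countable, and $G_0$ is
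the identity component of $G$. Representations of groups are unitary and
strongly continuous. They are \emph{tempered} if they factor through
$C^*_r(G)$. Inner products are linear in the second variable. We write
$\fg$ for the Lie algebra of $G$ and $\clu$ for its complex enveloping
algebra, with $X^*=-X$ for $X\in\fg$. If $\pi$ is a representation,
$\pi(u)$ denotes the action of $u\in\clu$ on the space $\clh_\pi^\infty$ of
smooth vectors. Fix a basis $X_1,\ldots,X_d$ of $\fg$ and put
\[
\Delta=1-\sum_i X_i^2,\qquad
\|\xi\|_k=\sum_{j=0}^k\ \sum_{i_1,\ldots,i_j}
   \|\pi(X_{i_1}\cdots X_{i_j})\xi\| .
\]
By Nelson's results (\cite{ne}), $\pi(\Delta)$ is a bijection of
$\clh_\pi^\infty$, and
\begin{equation}\label{nelson}
\|\xi\|_4\leq c\,\|\pi(\Delta)^2\xi\|,\qquad \xi\in\clh_\pi^\infty,
\end{equation}
with $c$ independent of $\pi$. The value of the constant $c$ may change
from line to line. If $\fv$ is an abelian subalgebra of $\fg$, we regard
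polynomials on $\fv^*$ as elements of $\clu$ by identifying the function
$y\mapsto y(Y)$ with $-iY$. Real polynomials are then symmetric.

\section{Families of Representations}

An operator $S$ on a $C^*$-algebra $\cla$ is \emph{semiregular}
(\cite{pa1}) if it is defined on a dense right ideal and has a densely
defined adjoint. A closed semiregular operator is \emph{regular} if
$I+S^*S$ has dense range, or equivalently, if its graph is orthogonally
complemented in $\cla\oplus\cla$. It then has a $z$-transform
$z=S(I+S^*S)^{-1/2}$ in the multiplier algebra $M(\cla)$.

Let $S$ be regular and let $\pi$ be a nondegenerate representation of
$\cla$ on a Hilbert space or a Hilbert $C^*$-module. The closure of the
map $\pi(a)\xi\mapsto\pi(Sa)\xi$ is a regular operator $\pi(S)$ with
$z$-transform $\pi(z)$, and $\pi(S)^*=\pi(S^*)$. Its graph consists of the
pairs $(\zeta,\psi)$ such that
\begin{equation}\label{graph}
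\pi(z)\zeta=\pi\bigl((I-zz^*)^{1/2}\bigr)\psi .
\end{equation}
These facts are in \cite{wo} and in chapters 9 and 10 of \cite{la}.

Suppose $\cla$ is $C^*(G)$ or $C^*_r(G)$. The smooth vectors for the left
action of $G$ on $\cla$ form a dense right ideal $\cla^\infty$ containing
$C_c^\infty(G)$. Each $u\in\clu$ acts on $\cla^\infty$, and
$(ua)^*b=a^*(u^*b)$. Thus $a\mapsto ua$ is semiregular. We denote its
closure by $T_u$.

\begin{dfn}
An element $u\in\clu$ is \emph{affiliated} with $\cla$ if $T_u$ is
regular. A \emph{regular realization} of $u$ on $\cla$ is a regular
operator $S$ such that $T_u\subseteq S$ and $T_{u^*}\subseteq S^*$.
\end{dfn}

If $u$ is affiliated, then $T_u$ is itself a regular realization.

\begin{lmma}\label{local}
Let $u\in\clu$.
\begin{enumerate}
\item Let $S$ be a regular realization of $u$ on $\cla$, and let $\pi$ be
a nondegenerate representation of $\cla$ on a Hilbert space. Then
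$\pi(u)\subseteq\pi(S)$ and $\pi(u^*)\subseteq\pi(S)^*$. If $S=T_u$, then
$\pi(S)$ is the closure of $\pi(u)$.
\item Affiliation of $u$ passes from $C^*(G_0)$ to $C^*(G)$, and from
$C^*(G)$ to $C^*_r(G)$.
\end{enumerate}
\end{lmma}

\prf 1. For $a\in\cla^\infty$, the vector $\pi(a)\xi$ is smooth and
$\pi(u)\pi(a)\xi=\pi(ua)\xi$. If $f_j\in C_c^\infty(G)$ is a Dirac
sequence and $\xi$ is smooth, then $\pi(f_j)\xi\to\xi$ in every norm
$\|\cdot\|_k$. So the vectors $\pi(a)\xi$ span a core for the closure of
$\pi(u)$, and for that of $\pi(u^*)$. If $S=T_u$, they also span a core
for $\pi(S)$.

2. The last argument works equally well for the nondegenerate
homomorphisms $C^*(G_0)\to C^*(G)\to C^*_r(G)$. It shows that the image of
a regular $T_u$ is the operator $T_u$ of the next algebra.\qed

The next proposition is the source of all our positive results. Its first
step, the restriction of the operator to an ideal of compact operators,
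is taken from Pal (\cite{pa2}), where $S^{**}$ is shown to be regular on
essential extensions of the compacts with unital or abelian quotient. Its
second step uses pure states as in \cite{pi} and \cite{kl}.

\begin{ppsn}\label{auto}
Let $\clj$ be an ideal in a $C^*$-algebra $\cla$. Suppose that $\clj$ is a
$c_0$-direct sum of elementary $C^*$-algebras and that all irreducible
representations of $\cla/\clj$ are finite dimensional. Then every closed
semiregular operator $S$ on $\cla$ is regular.
\end{ppsn}

\prf Let $\Gamma$ be the graph of $S$, so that
$\Gamma^\perp=\{(-S^*b,b):b\in D(S^*)\}$. The submodule
$\cle=\Gamma+\Gamma^\perp$ of $\cla^2$ is closed, and we have to show that
$\cle=\cla^2$.

Closed submodules of Hilbert $\clj$-modules are orthogonally complemented
(\cite{ma}). This applies to $\Gamma\cap\clj^2$ in $\clj^2$. Suppose
$x\in\clj^2$ is orthogonal to $\Gamma\cap\clj^2$, and let
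$\gamma\in\Gamma$. Then $\lgl x,\gamma\rgl$ lies in $\clj$ and annihilates
$\clj$, so it is zero. Thus $x\in\Gamma^\perp$, and
$\clj^2\subseteq\cle$.

The matrices with both columns in $\cle$ form a closed right ideal of
$M_2(\cla)$. If it is proper, then by 2.9.5 of \cite{dix} there is an
irreducible representation $\pi$ of $\cla$ on a space $\clh$ such that
$\pi(\cle)\clh$ is not total in $\clh^2$. Since $\clj^2\subseteq\cle$,
$\pi$ vanishes on $\clj$, and $\clh$ is finite dimensional. The spans of
$\pi(\Gamma)\clh$ and $\pi(\Gamma^\perp)\clh$ are orthogonal. As $D(S)$
and $D(S^*)$ are dense, each of them projects onto one of the two copies
of $\clh$. Their sum is therefore $\clh^2$, a contradiction.\qed

We turn to the obstruction. In the following definition, $s$ runs through
a small interval around $0$.

\begin{dfn}\label{jump}
A \emph{jump} for $G$ consists of an element $w\in\clu$, representations
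$\sigma_s$ of $G$ on one Hilbert space, vectors
$\phi_s\in\clh_{\sigma_s}^\infty$ and, for $s\neq0$, vectors
$\eta_s,\eta_s'\in\clh_{\sigma_s}^\infty$, with the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item As $s\to0$, $\sigma_s(g)\to\sigma_0(g)$ strongly for all $g\in G$,
and $\sigma_s(v)\phi_s\to\sigma_0(v)\phi_0$ for all $v\in\clu$.
\item $\sigma_s(w)\eta_s=\phi_s=\sigma_s(w^*)\eta'_s$, and
$|\lgl\xi,\eta_s\rgl|+|\lgl\xi,\eta'_s\rgl|\leq c\|\xi\|_4$ for all
$\xi\in\clh_{\sigma_s}^\infty$, with $c$ independent of $s$.
\item $|\lgl\xi,\phi_0\rgl|\leq c\|\sigma_0(w^*w)\xi\|_4$ for all
$\xi\in\clh_{\sigma_0}^\infty$.
\item The function $m(s)=\lgl\phi_s,\eta_s\rgl$ has unequal one-sided
limits $m(0+)$ and $m(0-)$.
\end{enumerate}
The jump is \emph{tempered} if all the $\sigma_s$ are.
\end{dfn}

\begin{rmrk}\label{lift}
{\rm A jump for a quotient of $G$ gives a jump for $G$: pull back the
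representations and lift $w$. A tempered jump for $G_0$ gives a tempered
jump for $G$: induce the representations to $G$, and keep the same vectors
in the $G_0$-invariant summand that belongs to the identity coset.}
\end{rmrk}

\begin{ppsn}\label{irregular}
Suppose $w$ belongs to a tempered jump for $G$, and let $\cla$ be $C^*(G)$
or $C^*_r(G)$. Then
\begin{enumerate}
\item $u=\Delta^2w\Delta^2$ has no regular realization on $\cla$,
\item $v=(w\Delta^2)^*(w\Delta^2)$ is not affiliated with $\cla$.
\end{enumerate}
\end{ppsn}

\prf By (a) and dominated convergence, $\sigma_s(a)\to\sigma_0(a)$
strongly for $a\in\cla$. Since $\sigma_0$ is nondegenerate, this extends
to all $a\in M(\cla)$. Applying it to the adjoints of the multipliers in
(\ref{graph}), we find that for every regular $S$,
\begin{equation}\label{limit}
\begin{array}{l}
\text{a weak limit of points in the graphs of $\sigma_{s_j}(S)$,
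where $s_j\to0$,}\\
\text{lies in the graph of $\sigma_0(S)$.}
\end{array}
\end{equation}
Put
\[
\zeta_s=\sigma_s(\Delta)^{-2}\eta_s,\qquad
\zeta'_s=\sigma_s(\Delta)^{-2}\eta'_s,\qquad
\psi_s=\sigma_s(\Delta)^2\phi_s .
\]
Then $\psi_s\to\psi_0$, while $\zeta_s$ and $\zeta'_s$ are bounded by (b)
and (\ref{nelson}). From (b) we also get
$\lgl\phi_s,\eta_s\rgl=\lgl\eta'_s,\phi_s\rgl$, so that
$m(s)=\lgl\psi_s,\zeta_s\rgl=\lgl\zeta'_s,\psi_s\rgl$. Let $\zeta_\pm$ and
$\zeta'_\pm$ be weak limits along sequences $s\to0\pm$. Then
\[
m(0\pm)=\lgl\psi_0,\zeta_\pm\rgl=\lgl\zeta'_\pm,\psi_0\rgl .
\]

1. Let $S$ be a regular realization of $u$. We have
$\sigma_s(u)\zeta_s=\psi_s=\sigma_s(u^*)\zeta'_s$. Lemma~\ref{local} and
(\ref{limit}), applied to $S$ and to $S^*$, give
$\sigma_0(S)\zeta_+=\psi_0=\sigma_0(S)^*\zeta'_-$. Hence
\[
m(0+)=\lgl\sigma_0(S)^*\zeta'_-,\zeta_+\rgl
     =\lgl\zeta'_-,\sigma_0(S)\zeta_+\rgl=m(0-),
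\]
contrary to (d).

2. Suppose $T_v$ is regular. The vectors
$\sigma_s(v)\zeta_s=\sigma_s(\Delta^2w^*)\phi_s$ converge as $s\to0$. By
lemma~\ref{local} and (\ref{limit}), the closure of $\sigma_0(v)$
annihilates $\zeta_+-\zeta_-$. Choose smooth vectors
$\xi_j\to\zeta_+-\zeta_-$ with $\sigma_0(v)\xi_j\to0$. By (c) and
(\ref{nelson}),
\[
|\lgl\xi_j,\psi_0\rgl|=|\lgl\sigma_0(\Delta^2)\xi_j,\phi_0\rgl|
\leq c\|\sigma_0(w^*w\Delta^2)\xi_j\|_4
\leq c\|\sigma_0(v)\xi_j\|\to0 .
\]
Again $m(0+)=m(0-)$.\qed

Our first construction of jumps needs a decay estimate. It is obtained by
the commutator method familiar from proofs of the limiting absorption
principle (cf.\ \cite{mo}).

\begin{lmma}\label{decay}
Let $\fa$ be an abelian subalgebra of $\fg$, let $X\in\fg$ satisfy
$[X,\fa]\subseteq\fa$, let $Y\in\fa$ and put $Z=[X,Y]$. There is a constant
$c$ such that, for every representation $\pi$, all
$\xi,\xi'\in\clh_\pi^\infty$ and all $t\in\IR$,
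\[
|\lgl\xi,\pi(\exp tY)\pi(Z^5)\xi'\rgl|
\leq c\,(1+|t|)^{-3}\|\xi\|_3\|\xi'\|_5 .
\]
\end{lmma}

\prf We may assume $|t|\geq1$. Write $E=\pi(\exp tY)$ and omit $\pi$ from
the notation. Since $[Y,Z]=0$, we have $XE-EX=tEZ$ on $\clh_\pi^\infty$.
So for $p$ in the enveloping algebra of $\fa$ and $j\geq1$,
\[
tEpZ^j=XEpZ^{j-1}-EpZ^{j-1}X-E\,[X,pZ^{j-1}].
\]
The commutator on the right is again in the enveloping algebra of $\fa$,
and it is divisible by $Z^{j-2}$ if $j\geq2$. Each use of the identity thus
lowers the degree by one and the power of $Z$ by at most two. Starting
from $Z^5$, we can use it three times. This expresses $t^3EZ^5$ as a sum
of terms $X^aEpX^b$, where $a+b\leq3$ and $p$ is independent of $t$ and of
degree at most $2$. Now move $X^a$ to the other side of the inner
product.\qed

Let $B$ be a closed subgroup of $G$ and let $\chi_s$ be unitary characters
of $B$, with $\chi_s(b)$ smooth in $(s,b)$. Choose a smooth positive
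density on $G/B$, and a Borel section of $G\to G/B$ that is smooth over an
open neighbourhood $\Omega$ of the base point. These choices realize all
the representations $\sigma_s=\Ind_B^G\chi_s$ on $L^2(G/B)$, and each
$\sigma_s(g)$ is strongly continuous in $s$ by dominated convergence. The
functions in $C_c^\infty(\Omega)$ are smooth vectors. On them, $\clu$ acts
by differential operators whose coefficients are jointly smooth in $s$ and
the point of $\Omega$.

\begin{ppsn}\label{first}
Let $\sigma_s$ be as just described, and let $\fa,X,Y,Z$ be as in
lemma~\ref{decay}. Suppose that
\begin{enumerate}
\item $\ad Y$ is nilpotent,
\item $\sigma_0(Z)$ does not vanish identically on $C_c^\infty(\Omega)$,
\item there is a symmetric $\nu\in\clu$, commuting with $\fa$, such that
$\sigma_s(\nu)$ acts on $C_c^\infty(\Omega)$ as multiplication by
$s\,h(s,\cdot)$, where $h$ is smooth and strictly positive.
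\end{enumerate}
Then for some real $\lambda$, the element $w=Y-i\lambda-\nu$ and the
representations $\sigma_s$ belong to a jump.
\end{ppsn}

\prf Take $f\in C_c^\infty(\Omega)$ with $\sigma_0(Z)f\neq0$, and put
$\phi_s=\sigma_s(Z^5)f$. Then (a) holds. As $\sigma_0(Z)$ is
skew-symmetric, $\phi_0\neq0$. The function
$\beta(t)=\lgl\phi_0,\sigma_0(\exp tY)\phi_0\rgl$ is continuous and
nonzero, and it is integrable by lemma~\ref{decay}. Choose $\lambda$ so
that
\begin{equation}\label{fourier}
\int_{\IR}e^{-i\lambda t}\beta(t)\,dt\neq0 .
\end{equation}

For $st\geq0$, let
\[
f_{s,t}=e^{-st\,h(s,\cdot)}f,\qquad
\gamma_s(t)=e^{-i\lambda t}\sigma_s(\exp tY)\sigma_s(Z^5)f_{s,t}.
\]
The $f_{s,t}$ form a bounded set in $C_c^\infty(\Omega)$, and they tend to
zero there exponentially fast as $st\to\infty$. Lemma~\ref{decay} gives,
uniformly in $s$,
\begin{equation}\label{bound}
|\lgl\xi,\gamma_s(t)\rgl|\leq c\,(1+|t|)^{-3}\|\xi\|_3,
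\qquad \xi\in\clh_{\sigma_s}^\infty .
\end{equation}
Since $\nu$ commutes with $Y$ and $Z$, we have
$\dot\gamma_s=\sigma_s(w)\gamma_s$, and $\gamma_s(0)=\phi_s$.

Fix $s\neq0$ and let $\pm$ be its sign. As $\Ad(\exp tY)$ is polynomial in
$t$, $\gamma_s(t)$ decays exponentially in every norm $\|\cdot\|_k$ when
$t\to\pm\infty$. Therefore
\[
\eta_s=-\int_0^{\pm\infty}\gamma_s(t)\,dt
\]
is a smooth vector with $\sigma_s(w)\eta_s=\phi_s$. Define $\eta'_s$ in the
same way, with $e^{i\lambda t}\sigma_s(\exp(-tY))$ in place of
$e^{-i\lambda t}\sigma_s(\exp tY)$. Since $w^*=-Y+i\lambda-\nu$, we get
$\sigma_s(w^*)\eta'_s=\phi_s$. The estimate in (b) follows from
(\ref{bound}) and its analogue for $\eta'_s$. Dominated convergence gives
\[
m(0\pm)=-\int_0^{\pm\infty}e^{-i\lambda t}\beta(t)\,dt ,
\]
so (d) follows from (\ref{fourier}).

Finally, $\sigma_0(\nu)$ annihilates $\gamma_0(t)$, and so
$\sigma_0(w^*w)\gamma_0=-\ddot\gamma_0$. Integrating by parts twice, which
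(\ref{bound}) permits, we obtain
\[
\lgl\xi,\phi_0\rgl=\int_0^\infty t\,\lgl\xi,\ddot\gamma_0(t)\rgl\,dt
=-\int_0^\infty t\,\lgl\sigma_0(w^*w)\xi,\gamma_0(t)\rgl\,dt .
\]
One more use of (\ref{bound}) yields (c).\qed

The second construction is for groups of similitudes, where an element
$\nu$ as above need not be available.

\begin{ppsn}\label{second}
Let $G=L\ltimes V$, where $V$ is a Euclidean space of dimension $n\geq1$
and $L=\IR^k\times K$, with $K$ compact and connected. Suppose $L$ acts on
$V$ by similitudes, not all of them isometries. Then $G$ has a jump in each
of the following cases:
\begin{enumerate}
\item $k\geq2$,
\item $k=1$, $n\geq2$, and $K$ is not transitive on the unit sphere.
\end{enumerate}
\end{ppsn}

\prf Write $L=\IR\times L^1$, where $L^1=\IR^{k-1}\times K$ acts
isometrically and $x\in\IR$ multiplies lengths in $V^*$ by $e^x$. Let
$\bar K$ be the closure of the image of $L^1$ in the orthogonal group of
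$V^*$. A unit vector $y_s\in V^*$ and a character $\chi_s$ of $L^1$ define
a representation $\sigma_s$ of $G$ on $L^2(\IR\times\bar K)$. The element
$(x,l)\in L$ acts by left translation multiplied by $\chi_s(l)$, and
$Y\in V$ acts as multiplication by
$(x,\kappa)\mapsto e^{i(x\cdot\kappa\cdot y_s)(Y)}$. Let $q$ be the
polynomial $|y|^2-1$ on $V^*$.

In case~1, keep $y_s$ constant. Take a nonzero $J$ in the Lie algebra of
$\IR^{k-1}$ and a one-parameter group of characters $\chi_s$ with
$d\chi_s(J)=is$. Put $w=q+J$.

In case~2, take $\chi_s=1$. Invariant polynomials separate the orbits of a
compact group, so some real $K$-invariant polynomial $\nu$ is not constant
on the unit sphere of $V^*$. The sphere is connected. After subtracting a
constant from $\nu$, we can therefore find a smooth curve $y_s$ on it with
$\nu(y_s)=s$. Put $w=q+i\nu$.

In both cases, on functions of $x$ alone, $\sigma_s(w)$ and
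$\sigma_s(w^*)$ are the multiplications by a function $F_s(x)$ and by its
conjugate. This function is smooth in $(s,x)$, and
\[
\operatorname{Re}F_s(x)=e^{2x}-1,\qquad F_s(0)=is .
\]
For $s\neq0$ it has no zeros. Take $\phi\in C_c^\infty(\IR)$ with
$\phi(0)\neq0$, and put $\phi_s=\phi$, $\eta_s=\phi/F_s$ and
$\eta'_s=\phi/\overline{F_s}$. Property (a) and the equations in (b) are
clear.

For $s\neq0$, let $\log F_s$ be the continuous logarithm whose imaginary
part lies in $(-\pi/2,\pi/2)$ for $x>0$. For $x<0$, the imaginary part
lies in $(\pi/2,3\pi/2)$ if $s>0$, and in $(-3\pi/2,-\pi/2)$ if $s<0$. On
the support of $\phi$, $|\log F_s(x)|\leq c+\bigl|\log|x|\bigr|$, and this
bound is square integrable there. For a smooth vector $\xi$, let $\xi^\circ$
be its average over $\bar K$. The derivatives of $\xi^\circ$ of order at
most $j$ have $L^2$-norm at most $c\|\xi\|_j$. Since
$\operatorname{Re}\partial_xF_s=2e^{2x}$, we may write
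\[
\lgl\xi,\eta_s\rgl
=-\int_{\IR}\partial_x\Bigl(\frac{\overline{\xi^\circ}\,\phi}
       {\partial_xF_s}\Bigr)\log F_s\,dx .
\]
This is at most $c\|\xi\|_1$ in absolute value, and $\eta'_s$ is treated
in the same way. So (b) holds. The limits of $\log F_s$ as $s\to0\pm$
agree for $x>0$ and differ by $2\pi i$ for $x<0$. Taking $\xi=\phi$, we get
\[
m(0+)-m(0-)=-2\pi i\,\frac{|\phi(0)|^2}{\partial_xF_0(0)}\neq0,
\]
which is (d).

The average of $\sigma_0(w^*w)\xi$ over $\bar K$ is
$g=|F_0|^2\xi^\circ$, as one sees by testing against functions of $x$.
Both $g$ and $\partial_xg$ vanish at $0$, and $|F_0(x)|\geq|e^{2x}-1|$. By
Taylor's formula and Sobolev's inequality,
\[
|\xi^\circ(x)|\leq c\,\sup|\partial_x^2g|\leq c\,\|\sigma_0(w^*w)\xi\|_3
\]
on the support of $\phi$. This gives (c).\qed

\section{Affiliation}

We begin by describing the groups that will occur. Suppose a connected Lie
group $G$ has a compact normal subgroup $C$ such that $V=G/C$ is a vector
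group, possibly zero. Then $C$ is connected, and $G/[C,C]$ is a central
extension of $V$ by the torus $T=C/[C,C]$. Its Lie bracket defines an
alternating map $\omega:V\times V\to\ft$. For a character $\chi$ of $T$,
let $\omega_\chi$ be the real alternating form $-i\,d\chi\circ\omega$.

\begin{dfn}
A connected Lie group $G$ is
\begin{enumerate}
\item of \emph{class H} if it is an extension as above in which each form
$\omega_\chi$ is either zero or nondegenerate,
\item of \emph{class S} if $G=(\IR\times K)\ltimes\IR^n$, where $n\geq1$,
$K$ is compact and connected, $(t,\kappa)$ acts as $e^t$ times an
orthogonal transformation, and, in case $n\geq2$, $K$ is transitive on the
unit sphere.
\end{enumerate}
\end{dfn}

The action of $K$ in class S need not be faithful, and the factor $\IR$
may rotate as well as dilate.

\begin{lmma}\label{dual}
If $G$ is of class H or S, every infinite dimensional irreducible
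representation of $G$ is an open point of $\widehat G$.
\end{lmma}

\prf Let $G$ be of class H. Put $C'=[C,C]$, a compact semisimple group, and
let $Q$ be the identity component of its centralizer. Then $G$ is a
quotient of $C'\times Q$, and $Q\to G/C'$ is a finite covering. So $Q$ is a
central extension of $V$ by a torus $T_1$ that covers $T$. Each character
$\chi$ of $T_1$ has a nonzero power that factors through $T$, so its form
$\omega_\chi$ is zero or nondegenerate. The dual of $C'\times Q$ is a
disjoint union of open sets indexed by the pairs
$(\tau,\chi)\in\widehat{C'}\times\widehat{T_1}$. If $\omega_\chi=0$, the
corresponding set consists of finite dimensional representations.
Otherwise it is a single point, by the Stone--von Neumann theorem. Since
$\widehat G$ is a subspace of this dual, the claim follows.

Let $G$ be of class S, and put $L=\IR\times K$. Then
$C^*(G)=C_0((\IR^n)^*)\rtimes L$. The nonzero orbits of $L$ are open and
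have compact stabilizers. By the imprimitivity theorem (\cite{gr}), the
ideal belonging to such an orbit is Morita equivalent to the $C^*$-algebra
of a compact group, and so has discrete spectrum. The remaining
irreducible representations are those of $L$, which are finite
dimensional.\qed

For the converse we first remove the compact normal subgroups. Let $\fr$
denote the radical of $\fg$. Recall that a connected Lie group is amenable
exactly when $\fg/\fr$ is compact.

\begin{ppsn}\label{reduced}
Let $G$ be a connected amenable Lie group with no nontrivial compact normal
subgroup. If $G$ has no jump, then it is a vector group or is of class S.
\end{ppsn}

\prf By remark~\ref{lift}, no quotient of $G$ has a jump. The maximal
compact subgroup of the nilradical of $G$ is normal in $G$, so the
nilradical is simply connected. Its Lie algebra contains
$\fn=[\fg,\fr]$. Hence each ideal of $\fg$ contained in $\fn$ is the Lie
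algebra of a closed, simply connected normal subgroup. Let $N=\exp\fn$. The
Lie algebra of $L=G/N$ is the sum of its centre and a compact semisimple
ideal, so $L=\IR^k\times K$ with $K$ compact and connected. If $\fn=0$,
then $K$ is trivial and $G$ is a vector group.

Suppose $\fn\neq0$. Let $\fm$ be maximal among the ideals of $\fg$
properly contained in $\fn$, and put
\[
M=\exp\fm,\qquad G_1=G/M,\qquad V=N/M,\qquad \fv=\fn/\fm .
\]
Being nilpotent and a minimal ideal of $\fg_1$, $\fv$ is abelian. So $V$ is
a vector group on which $L$ acts irreducibly. The commutant of this action
is a real division algebra, and $\IR^k$ acts through it. Its elements of
norm one, together with the image of $K$, generate a compact group. For an
inner product invariant under this compact group, $L$ acts by similitudes.

\smallskip
\emph{Step 1: the action is not isometric.} Suppose it is. If the action is
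nontrivial, choose $X\in\fg_1$ and $Y\in\fv$ with $Z=[X,Y]\neq0$. If it is
trivial, choose $X\in\fg_1$ and $Y\in\fr/\fm$ with $Z=[X,Y]\neq0$, which is
possible because $[\fg_1,\fr/\fm]=\fv$. In either case $Z\in\fv$, the
subalgebra $\fa=\IR Y+\fv$ is abelian and stable under $\ad X$, and
$(\ad Y)^2=0$. Take a unit vector $y\in\fv^*$ with $y(Z)\neq0$, and let
$\sigma_s$ be induced from the character $e^{i(1+s)y}$ of $V$. Then
$\sigma_0(Z)$ is multiplication by $gV\mapsto iy(\Ad(g^{-1})Z)$, which is
nonzero at the base point. The polynomial $\nu=|\cdot|^2-1$ on $\fv^*$ is
invariant, hence central, and acts as the scalar $s(2+s)$.
Proposition~\ref{first} gives a jump for $G_1$, a contradiction.

\smallskip
\emph{Step 2: $G_1$ is of class S.} By step~1, some element of the Lie
algebra of $\IR^k$ acts nontrivially on $\fv$, and therefore invertibly.
Lift it to $X\in\fg_1$. The adjoint action of $G_1$ preserves $X+\fv$, and
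$V$ acts simply transitively on this set. The stabilizer of $X$ is thus a
closed complement to $V$, and $G_1=L\ltimes V$. By
proposition~\ref{second}, $k=1$, and $K$ is transitive on the unit sphere
if $\dim V\geq2$.

\smallskip
\emph{Step 3: $\fm=0$.} Suppose not. Since $\fn$ is nilpotent,
$[\fn,\fm]\neq\fm$. After dividing $G$ by $\exp[\fn,\fm]$, we may assume
that $\fm$ is nonzero and central in $\fn$. Take $Y\in\fn\setminus\fm$. By
step~2, the orbit of its image in $\fv$ is open, so there is an $X\in\fg$
with $Z=[X,Y]\in Y+\fm$. The subalgebra $\fa=\IR Y+\fm$ is abelian and
stable under $\ad X$, and $\ad Y$ is nilpotent. Choose $W\in\fm$ and
$\mu\in\fm^*$ with $\mu(W)=1$, and let $\sigma_s$ be induced from the
character $e^{is\mu}$ of $M$. The element $\nu=-iW$ commutes with $\fa$
and acts as multiplication by $s\,\mu(\Ad(g^{-1})W)$, where the second
factor is positive near the base point. As $Z\notin\fm$, $\sigma_0(Z)$ is a
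first order operator whose leading part is nonzero at the base point.
Proposition~\ref{first} again gives a jump, which is impossible.\qed

\begin{ppsn}\label{structure}
A connected Lie group $G$ with no tempered jump is of class H or of
class~S.
\end{ppsn}

\prf Suppose first that $G$ is not amenable. Let $G_1$ be the adjoint group
of the sum of the noncompact simple ideals of $\fg/\fr$. It is a quotient
of $G$ with amenable kernel. Let $P=MAN$ be a minimal parabolic subgroup of
$G_1$ and $\mu$ a nonzero real linear form on the Lie algebra of $A$. Let
$\sigma_s$ be induced from the character
$man\mapsto e^{i(1+s)\mu(\log a)}$ of $P$. The Casimir element acts in
$\sigma_s$ as $-(1+s)^2|\mu|^2-|\rho|^2$, where $\rho$ is half the sum of
the positive restricted roots with multiplicities (\cite{kn},
chapter~VIII). So there is a symmetric central element $\nu$ acting as
$s(2+s)$. Take a root vector $Y$ for a negative restricted root, an element
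$X$ with $[X,Y]=Y$, and $\fa=\IR Y$. The vector field of $Y$ does not
vanish at the base point of $G_1/P$, and proposition~\ref{first} gives a
jump. As representations of $G$, the $\sigma_s$ are induced from the
inverse image of $P$, which is amenable. They are therefore tempered,
contrary to the hypothesis.

Thus $G$ is amenable. All its representations are tempered, and so no
quotient of $G$ has a jump. Let $C$ be the largest compact normal subgroup
of $G$. Proposition~\ref{reduced} applies to $G/C$.

Assume $V=G/C$ is a vector group and that some $\omega_\chi$ is nonzero and
degenerate. Dividing $G/[C,C]$ by the kernel of $\chi$, we get a central
extension $G_2$ of $V$ by $\IT$. Choose $X,Y\in\fg_2$ with
$Z=[X,Y]\neq0$. Let $J\in\fg_2$ lift a nonzero vector in the radical of
$\omega_\chi$. Then $B=\IT\times\exp\IR J$ is closed and central in $G_2$.
Let $\chi_s$ be the identity on $\IT$ and $e^{ist}$ on $\exp tJ$.
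Proposition~\ref{first}, with $\fa=\IR Y+\IR Z$ and $\nu=-iJ$, gives a jump
for $G_2$. Hence no such $\chi$ exists, and $G$ is of class H.

Assume finally that $G/C=(\IR\times K_1)\ltimes\IR^n$ is of class S. Let
$L$ and $K$ be the inverse images in $G$ of $\IR\times K_1$ and $K_1$. Both
are connected, because $G/L$ and $L/K$ are simply connected, and $K$ is
compact. An $\Ad(K)$-invariant complement $\IR X$ to $\fk$ in $\fl$ is fixed
pointwise by $K$. So $L=\exp\IR X\times K$. Scale $X$ so that $\exp tX$
multiplies lengths in $\IR^n$ by $e^t$. Then $\ad X$ vanishes on $\fl$, and
its eigenvalues on $\fg/\fl$ have real part $1$. Let $\fv\subseteq\fg$ be
the real spectral subspace for these eigenvalues. We have
$[\fl,\fv]\subseteq\fv$, and $[\fv,\fv]=0$ because no eigenvalue has real
part $2$. Thus $\exp\fv$ is a normal subgroup of $G$ which the quotient map
carries isomorphically onto $\IR^n$. It follows that $G=L\ltimes\IR^n$ is of
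class S.\qed

\begin{thm}\label{main}
For a Lie group $G$, the following are equivalent.
\begin{enumerate}
\item Every element of $\clu$ is affiliated with $C^*(G)$.
\item Every element $a^*a$, $a\in\clu$, is affiliated with $C^*_r(G)$.
\item Every element of $\clu$ has a regular realization on $C^*_r(G)$.
\item $G_0$ is of class H or of class S.
\item Every infinite dimensional irreducible representation of $G_0$ is an
open point of the dual of $G_0$.
\item Every closed semiregular operator on $C^*(G_0)$ is regular.
\end{enumerate}
\end{thm}

\prf By lemma~\ref{local}, 6 implies 1, and 1 implies both 2 and 3.

If 4 fails, $G_0$ has a tempered jump by proposition~\ref{structure}, and
so has $G$ by remark~\ref{lift}. Proposition~\ref{irregular} then shows
that 2 and 3 both fail. Thus each of them implies 4.

That 4 implies 5 is lemma~\ref{dual}.

Assume 5. Each open point of the dual is the spectrum of an ideal of
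$C^*(G_0)$. A separable $C^*$-algebra whose spectrum is one point is
elementary (\cite{ro}). The closed sum $\clj$ of the ideals belonging to
the infinite dimensional irreducible representations therefore satisfies
the hypotheses of proposition~\ref{auto}, and 6 follows.\qed

\begin{crlre}\label{simply}
Let $G$ be connected and simply connected. Then all of $\clu$ is affiliated
with $C^*(G)$ if and only if $G$ is the product of a vector group and a
compact group, or $G$ is of class S. In the second case $K$ is simply
connected and $n\neq2$.
\end{crlre}

\prf A group of class H is homotopy equivalent to $C$. If it is simply
connected, then $C$ is semisimple and $G=C\times V$. A group of class S is
homotopy equivalent to $K$, and a compact connected semisimple group acts
trivially on $\IR^2$.\qed

\begin{crlre}
The only connected, simply connected solvable Lie groups whose enveloping
algebra is affiliated with $C^*(G)$ are the vector groups and the $ax+b$
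group. The only connected semisimple ones are the compact ones.
\end{crlre}

\prf In the solvable case, the compact groups in corollary~\ref{simply} are
trivial, which forces $n=1$ in class S. A noncompact group of class H or S
has $\IR$ as a quotient, and so is not semisimple.\qed

\section{Examples}

We close with two families of examples. Both show that the conditions of
theorem~\ref{main} cannot be read off from the Lie algebra.

Let $H$ be the simply connected three dimensional Heisenberg group, with
$[X,Y]=Z$. Apply proposition~\ref{first} with $B=\exp(\IR Y+\IR Z)$,
$d\chi_s(Y)=0$, $d\chi_s(Z)=i(1+s)$ and $\nu=-iZ-1$. The $\sigma_s$ are
Schr\"odinger representations on $L^2(\IR)$, and $\sigma_0(Y)$ is
multiplication by $-ix$. For $\lambda=0$, the integral in (\ref{fourier})
equals $2\pi|f(0)|^2$. So we may take $\lambda=0$, and
\[
\Delta^2(Y+iZ+1)\Delta^2
\]
has no regular realization on $C^*(H)$. The quotient of $H$ by a lattice in
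its centre is of class H. On that group the same element is affiliated, as
is every other.

Now let $\Lambda$ be a lattice in the centre $\IR^2$ of $H\times H$, and
let $G=(H\times H)/\Lambda$. A character of the central torus is given by a
point $(a,b)$ of the dual lattice, and its form is nondegenerate exactly
when $ab\neq0$. Hence all of $\clu$ is affiliated with $C^*(G)$ if and only
if the dual lattice meets the coordinate axes only at the origin. This
fails for $\Lambda=\IZ^2$, and it holds for
\[
\Lambda=\{(j+l\sqrt2,\ j-l\sqrt2):j,l\in\IZ\}.
\]

The second family consists of affine groups. The group
$(\IR_{>0}\times SO(n))\ltimes\IR^n$ is of class S for every $n\geq1$. For
$n=1$ it is the $ax+b$ group, and for $n=2$ it is the complex affine group
$\IC^\times\ltimes\IC$. Small changes destroy the property. By
proposition~\ref{second}, it fails for the product of the $ax+b$ group with
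$\IR$, and for the universal cover of $\IC^\times\ltimes\IC$. By step~1 in
the proof of proposition~\ref{reduced}, it fails for the motion group
$SO(n)\ltimes\IR^n$, $n\geq2$. So the property, which passes to quotients
by condition~5 of theorem~\ref{main}, is not inherited by direct products,
by covering groups, or by closed normal subgroups.

\end{document}
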